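\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\bC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathcal Fl}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}

\title{Affine Springer fibers and a lift of the Slodowy slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Boixeda Alvarez and Hoang that attracting
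loci in affine Springer fibers are trivial affine bundles over attracting loci in
Slodowy varieties. The proof lifts the Slodowy slice to an affine subspace of
$\fg[[t]]$, which provides coordinates on all the attracting loci at once. In
these coordinates the bundle map is reduction modulo $t$.
\end{abstract}

\section{Introduction}

This paper concerns the comparison between affine Springer fibers and the
Springer resolution. For $\ga=ts$ with $s$ regular semisimple, Lusztig \cite{Lus}
identified a fundamental domain in the affine Springer fiber $\Fl_\ga$ with a
union of conormal bundles in $T^*(G/B)$. Boixeda Alvarez and Hoang \cite{BH}
extended the comparison to elements $\ga$ with arbitrary nilpotent reduction $e$,
replacing $T^*(G/B)$ by the Slodowy variety of $e$. They applied it to affine
Spaltenstein varieties and to affine pavings.

\medskip
\noindent\textbf{Main result.}
We derive the main theorem of \cite{BH}, including its equivariance and gluing
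statements, from one elementary normal form lemma. The lemma is applied twice,
first over $\bC((t))$ and then over $\bC[[t]]$.

\subsection{Notation}

Put $\cO=\bC[[t]]$ and $F=\bC((t))$. Let $G$ be a connected reductive group over
$\bC$ and $B$ a Borel subgroup, with Lie algebras $\fg$ and $\fb$. Let
$I\subset G(\cO)$ be the preimage of $B$. We denote the adjoint action by
$g\cdot x$, and the base point of $\Gr_G=G(F)/G(\cO)$ by $\La_0$. The affine
Springer fibers of $\ga\in\fg(F)$ in $\Gr_G$ and in $\Fl_G=G(F)/I$ are
\[
\Gr_\ga=\{g\La_0\mid g^{-1}\cdot\ga\in\fg(\cO)\},\qquad
\Fl_\ga=\{gI\mid g^{-1}\cdot\ga\in\Lie(I)\}.
\]
All loci, including unions and preimages, carry their reduced structure, and
varieties may be reducible.

Fix a Levi subalgebra $\fl\subset\fg$, and let $T_e=C_G(\fl)^0$. Then
$\fg=\fl\oplus\fr$, where $\fr$ is the sum of the nonzero weight spaces of the
torus $T_e$. Given a cocharacter $\nu:\bC^\times\to T_e$ and a $T_e$-stable
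$\bC$-subspace $W\subset\fg(F)$, we write $W_\nu$ for the part of $W$ of positive
$\nu$-weight. Set $\fn_\nu=\fg_\nu=\fr_\nu$ and $N_\nu=\exp(\fn_\nu)$. Only
finitely many subspaces $\fn_\nu$ occur, so all unions over $\nu$ below are
finite.

\subsection{The main theorem}

Let $\ga\in\fl(\cO)$ be topologically nilpotent and regular semisimple in
$\fg(F)$. Complete the nilpotent element $e=\ga\bmod t$ to an
$\mathfrak{sl}_2$-triple $(e,h,f)$ in $\fl$. The Slodowy slice and the Slodowy
variety are
\[
S_e=e+\ker(\ad f),\qquad
\widetilde S_e=\{(x,kB)\in S_e\times G/B\mid x\text{ nilpotent},\
k^{-1}\cdot x\in\fb\}.
\]
For a cocharacter $\nu$ of $T_e$, consider the attracting loci
\[
D_\ga(\nu)=\{x\in\Gr_\ga\mid \lim_{s\to0}\nu(s)x=\La_0\},\qquad
S_e(\nu)=\{x\in S_e\mid \lim_{s\to0}\nu(s)\cdot x=e\},
\]
and their preimages $\widetilde D_\ga(\nu)\subset\Fl_\ga$ and
$\widetilde S_e(\nu)\subset\widetilde S_e$. Since $T_e$ fixes $e$ and $f$, we have
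$S_e(\nu)=e+\fr^f_\nu$, where $\fr^f=\fr\cap\ker(\ad f)$.

\begin{thm}[{\cite[Theorem 1.1]{BH}}]\label{main}
Every cocharacter $\nu$ of $T_e$ gives rise to a Cartesian square of
$T_e$-equivariant morphisms
\[
\begin{tikzcd}
\widetilde D_\ga(\nu)\arrow[r,"\Phi_\nu"]\arrow[d] & \widetilde S_e(\nu)\arrow[d]\\
D_\ga(\nu)\arrow[r,"\phi_\nu"] & S_e(\nu)
\end{tikzcd}
\]
whose vertical arrows are the natural projections and whose horizontal arrows are
trivial affine bundles of rank $K(\nu)=\dim D_\ga(\nu)-\dim S_e(\nu)$. The
$\phi_\nu$ and $\Phi_\nu$ can be taken to be the restrictions of two morphisms
\[
\phi:\bigcup_\nu D_\ga(\nu)\to\bigcup_\nu S_e(\nu),\qquad
\Phi:\bigcup_\nu\widetilde D_\ga(\nu)\to\bigcup_\nu\widetilde S_e(\nu).
\]
\end{thm}

\subsection{Summary of the proof}

\begin{enumerate}
\item \textbf{Step 1.} In Section 2 we enlarge $\fr^f$ to a complement
$V=\fr^f\oplus E$ of $[\fr(\cO),\ga]$ in $\fr(\cO)$, with $E\subset t\fr(\cO)$. We
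show that $N_\nu(F)$ acts simply transitively on $\ga+\fn_\nu(F)$, and that
$\ga+V_\nu$ is a cross-section for the action of $N_\nu(\cO)$ on
$\ga+\fn_\nu(\cO)$.

\item \textbf{Step 2.} In Section 3 we deduce that each point of $D_\ga(\nu)$ has
exactly one representative $g\in N_\nu(F)$ with $g^{-1}\cdot\ga\in\ga+V_\nu$. This
identifies $D_\ga(\nu)$ with $\ga+V_\nu$. Reduction modulo $t$ projects the latter
onto $S_e(\nu)$ with fiber $E_\nu$.

\item \textbf{Gluing property.} The representative $g$ is computed by a formula in
which $\nu$ does not appear. All maps are therefore defined on the unions from the
start.
\end{enumerate}

To our knowledge, the only earlier proof of Theorem~\ref{main} is the one in
\cite{BH}. It builds on \cite[\S5]{KL}, where the equations of $D_\ga(\nu)$ are
solved successively (see also \cite[\S3.1]{BV}). In \cite[\S4.1]{BH}, a tower of
affine bundles is used to identify $D_\ga(\nu)$ with
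$\fn_\nu(\cO)/[\fn_\nu(\cO),\ga]$. The map to the slice is constructed separately
in \cite[\S3]{BH}, from an auxiliary even grading, an auxiliary parabolic and a
variant of \cite[Lemma 2.1]{GG}. A tangent space criterion then gives the bundle
property, and a comparison of parabolics gives the compatibility. The splitting of
$\fn_\nu(\cO)/[\fn_\nu(\cO),\ga]$ that underlies our $V$ appears in
\cite[\S4.3]{BH}, after the theorem has been proved.

The simplification here comes from moving $g^{-1}\cdot\ga$ into $\ga+V_\nu$ by
\emph{conjugation} under $N_\nu(\cO)$, in place of a linear projection.
Conjugation preserves the adjoint orbit of the reduction modulo $t$. Hence a
single construction gives the coordinates, the map to the slice and the Cartesian
square, and none of the intermediate results just listed is needed.

The technique behind Step 1 is classical. Solving for a normal form degree by
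degree is the gauge fixing argument of Drinfeld and Sokolov \cite{DS} (see
\cite[Lemma 2.1]{Fr}), a relative of Kostant's cross-section theorem
\cite[Theorem 1.2]{Ko}. The statement over $F$ is Harish-Chandra's lemma from the
parabolic descent of orbital integrals. We prove both statements below.

\subsection{Standard facts}

Fix a closed embedding $G\subset SL_m$. A map from a variety $X$ to $G(F)$ or
$\fg(F)$ is called \emph{regular} if it has the form
$x\mapsto\sum_{i\geqslant i_0}a_i(x)t^i$, where the $a_i$ are matrices of regular
functions on $X$. In other words, it is an $X$-point of the loop space. Sums,
products and inverses in $SL_m$ are polynomial operations, and so is the
exponential of nilpotent matrices. They all preserve regularity. We use three
textbook facts.

\begin{enumerate}
\item[(A)] The group $N_\nu$ is closed in $G$, and $\exp:\fn_\nu\to N_\nu$ is an
isomorphism of varieties. An element $g\in G(F)$ lies in $N_\nu(F)$ if and only if
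$\nu(s)g\nu(s)^{-1}$ is a polynomial in $s$ with constant term $1$ (see
\cite[\S2.1]{CGP}).

\item[(B)] Let $G^-$ be the kernel of $G(\bC[t^{-1}])\to G$, $t^{-1}\mapsto0$. The
map $G^-\to\Gr_G$, $M\mapsto M\La_0$, is an open immersion \cite[\S2.3]{Zhu}. We
denote its image by $\Omega$ and its inverse by $x\mapsto M_x$. The inverse is
regular on any subvariety of $\Omega$.

\item[(C)] The projection $\Fl_G\to\Gr_G$ is the $G/B$-bundle associated with the
$G(\cO)$-torsor $G(F)\to\Gr_G$. Thus, if $g:X\to G(F)$ is a regular section over a
subvariety $X\subset\Gr_G$, then $(x,kB)\mapsto g(x)kI$ is an isomorphism from
$X\times G/B$ onto the preimage of $X$.
\end{enumerate}

\section{A normal form in the loop algebra}

Section 2.1 defines the space $V$, and Section 2.2 proves the normal form lemma.

\subsection{Lifting the slice}

\begin{lem}\label{linear}
The operator $\ad\ga$ is invertible on $\fr(F)$. Moreover, there is a
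finite-dimensional $T_e$-stable subspace $E\subset t\fr(\cO)$ such that
\[
\fr(\cO)=[\fr(\cO),\ga]\oplus\fr^f\oplus E.
\]
\end{lem}

\begin{proof}
The centralizer of $\ga$ in $\fl(F)$ has dimension at least
$\operatorname{rk}\fl=\operatorname{rk}\fg$. As $\ga$ is regular, this is its whole
centralizer in $\fg(F)$. So $\ad\ga$ is injective on $\fr(F)$, hence invertible. In
particular, $[\fr(\cO),\ga]\supset t^c\fr(\cO)$ for some $c\geqslant0$.

Since $\fr$ is a module over our $\mathfrak{sl}_2$-triple, we have
$\fr=[\fr,e]\oplus\fr^f$. Reducing modulo $t$, we see that the sum
$W=[\fr(\cO),\ga]+\fr^f$ is direct and that $W+t\fr(\cO)=\fr(\cO)$. Take for $E$ a
complement of $W\cap t\fr(\cO)$ in $t\fr(\cO)$, chosen in each $T_e$-weight space
separately. It is finite-dimensional because $W\supset t^c\fr(\cO)$.
\end{proof}

We fix such an $E$ once and for all, and set $V=\fr^f\oplus E$.

\subsection{The normal form}

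\begin{lem}\label{normal}
Let $(A,U)$ be either $(F,0)$ or $(\cO,V)$.
\begin{enumerate}
\item For every $u\in\fn_\nu(A)$ there is a unique pair
$(y,v)\in\fn_\nu(A)\times U_\nu$ such that
\begin{equation}\label{eq:normal}
\exp(y)\cdot(\ga+v)=\ga+u.
\end{equation}
\item This pair is the same for all $\nu$ with $u\in\fn_\nu(A)$. If $u$ is a
regular map from a variety to $\fg(F)$ with values in $\bigcup_\nu\fn_\nu(A)$, then
the resulting maps $y$ and $v$ are regular.
\end{enumerate}
\end{lem}

\begin{proof}
Put $d=\dim\fg$, and for $(y,v)\in\fr(A)\times U$ define
\[
\ell(y,v)=[y,\ga]+v,\qquad
Q(y,v)=[y,v]+\sum_{j=2}^{d}\frac{(\ad y)^j(\ga+v)}{j!}.
\]
By Lemma~\ref{linear}, $\ell:\fr(A)\times U\to\fr(A)$ is a $T_e$-equivariant
$\bC$-linear bijection. It therefore maps $Z_\nu=\fn_\nu(A)\times U_\nu$ onto
$\fn_\nu(A)$. Also $Q(Z_\nu)\subset\fn_\nu(A)$. For $z=(y,v)\in Z_\nu$, equation
\eqref{eq:normal} reads $\ell(z)+Q(z)=u$. Its solutions are thus the fixed points
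of
\[
P_u:Z_\nu\to Z_\nu,\qquad P_u(z)=\ell^{-1}\bigl(u-Q(z)\bigr).
\]

Every term of $Q$ has degree at least two in $(y,v)$. All $\nu$-weights of $Z_\nu$
are positive, and $\ga$ has weight zero. Hence the weight $i$ component of
$P_u(z)$ depends only on the components of $z$ of weight less than $i$. At most $d$
distinct weights occur in $Z_\nu$, so the $d$-th iterate $P_u^d$ is a constant map.
It follows that $P_u$ has exactly one fixed point, namely
\begin{equation}\label{eq:formula}
(y,v)=P_u^d(0).
\end{equation}
This proves (1).

Neither $\ell$ nor $Q$ involves $\nu$, so \eqref{eq:formula} is independent of
$\nu$. To finish (2), it suffices to see that $Q$ and $\ell^{-1}$ preserve
regularity. This is clear for $Q$. For $\ell^{-1}$ we have
\[
\ell^{-1}(w)=\bigl((\ad\ga)^{-1}(p(w)-w),\ p(w)\bigr),
\]
where $p$ is the projection onto $U$ along $[\fr(A),\ga]$. Here $(\ad\ga)^{-1}$ is
a fixed matrix over $F$. The linear map $p$ is zero if $A=F$, and factors through
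the finite-dimensional space $\fr(\cO)/t^c\fr(\cO)$ if $A=\cO$. Both preserve
regularity.
\end{proof}

\section{Proof of the main theorem}

Write $V_+=\bigcup_\nu V_\nu$, a finite union of linear subspaces of $V$. Similarly,
write $D=\bigcup_\nu D_\ga(\nu)$ and $\widetilde D=\bigcup_\nu\widetilde D_\ga(\nu)$.

\subsection{Description of $D$}

We first recall the usual description of attracting loci:
\begin{equation}\label{eq:attract}
D_\ga(\nu)=\Gr_\ga\cap N_\nu(F)\La_0=\{x\in\Gr_\ga\cap\Omega\mid M_x\in N_\nu(F)\}.
\end{equation}
Indeed, $N_\nu(F)\La_0$ is attracted to $\La_0$ by (A). Conversely, a point $x$
attracted to $\La_0$ lies in $\Omega$, since $\Omega$ is a $T_e$-stable open
neighborhood of $\La_0$. Then $\nu(s)M_x\nu(s)^{-1}=M_{\nu(s)x}$ tends to $1$, so
$M_x\in N_\nu(F)$ by (A).

Now apply Lemma~\ref{normal} over $F$. For each $v\in V_\nu$, it gives a unique
$g_v\in N_\nu(F)$ with
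\begin{equation}\label{eq:gv}
g_v^{-1}\cdot\ga=\ga+v.
\end{equation}
It also shows that $g_v$ is independent of $\nu$ and that $v\mapsto g_v$ is regular
on $V_+$. By uniqueness,
\begin{equation}\label{eq:equiv}
g_{a\cdot v}=ag_va^{-1}\qquad\text{for }a\in T_e.
\end{equation}

\begin{pro}\label{coordinates}
The map $\theta(v)=g_v\La_0$ is a $T_e$-equivariant isomorphism $V_+\to D$, and
$\theta(V_\nu)=D_\ga(\nu)$ for every $\nu$.
\end{pro}

\begin{proof}
By \eqref{eq:attract}--\eqref{eq:equiv}, $\theta$ is an equivariant morphism sending
$V_\nu$ into $D_\ga(\nu)$. We construct its inverse. For $x\in D_\ga(\nu)$,
\eqref{eq:attract} gives
\[
u_x:=M_x^{-1}\cdot\ga-\ga\in\fn_\nu(F)\cap\fg(\cO)=\fn_\nu(\cO).
\]
Since $N_\nu(F)\cap G(\cO)=\exp\fn_\nu(\cO)$, the representatives of $x$ in
$N_\nu(F)$ are the elements $M_x\exp(y)$ with $y\in\fn_\nu(\cO)$. For $v\in V_\nu$,
the characterization \eqref{eq:gv} of $g_v$ shows that
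\[
g_v=M_x\exp(y)\quad\Longleftrightarrow\quad\exp(y)\cdot(\ga+v)=\ga+u_x.
\]
By Lemma~\ref{normal} over $\cO$, there is therefore exactly one $v_x\in V_\nu$ with
$\theta(v_x)=x$, and $v_x$ does not depend on $\nu$. So $\theta$ and $x\mapsto v_x$
are inverse bijections between $V_\nu$ and $D_\ga(\nu)$ for each $\nu$, and hence
between $V_+$ and $D$.

The set $D=\theta(V_+)$ lies in a finite type part of $\Omega$ and is closed there
by \eqref{eq:attract}, so it is a variety. By (B), $x\mapsto u_x$ is regular on $D$.
By Lemma~\ref{normal}(2), $x\mapsto v_x$ is a morphism.
\end{proof}

\subsection{The morphisms $\phi$ and $\Phi$}

\begin{proof}[Proof of Theorem~\ref{main}]
For $v\in V_+$, put $\rho(v)=(\ga+v)\bmod t$. Since $E\subset t\fr(\cO)$, the
restriction of $\rho$ to
\[
V_\nu=\fr^f_\nu\oplus E_\nu\cong S_e(\nu)\times E_\nu
\]
is the first projection. Each $\rho(v)$ is nilpotent, because the closure of its
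$T_e$-orbit contains $e$.

By Proposition~\ref{coordinates} and (C), the map $(v,kB)\mapsto g_vkI$ is an
isomorphism from $V_+\times G/B$ onto the preimage of $D$ in $\Fl_G$. It is
$T_e$-equivariant by \eqref{eq:equiv}. By \eqref{eq:gv},
\[
g_vkI\in\Fl_\ga
\iff k^{-1}\cdot(\ga+v)\in\Lie(I)
\iff k^{-1}\cdot\rho(v)\in\fb
\iff(\rho(v),kB)\in\widetilde S_e.
\]
Thus $\widetilde D\cong\{(v,kB)\in V_+\times G/B\mid(\rho(v),kB)\in\widetilde S_e\}$,
and the formulas
\[
\phi(g_v\La_0)=\rho(v),\qquad\Phi(g_vkI)=(\rho(v),kB)
\]
define $T_e$-equivariant morphisms $D\to\bigcup_\nu S_e(\nu)$ and
$\widetilde D\to\bigcup_\nu\widetilde S_e(\nu)$. Let $\phi_\nu$ and $\Phi_\nu$ be
their restrictions to $D_\ga(\nu)$ and $\widetilde D_\ga(\nu)$, that is, to
$v\in V_\nu$. In these coordinates the square of the theorem is
\[
\begin{tikzcd}
\widetilde S_e(\nu)\times E_\nu\arrow[r,"\mathrm{pr}_1"]\arrow[d] &
\widetilde S_e(\nu)\arrow[d]\\
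S_e(\nu)\times E_\nu\arrow[r,"\mathrm{pr}_1"] & S_e(\nu),
\end{tikzcd}
\]
where the left arrow is the identity on $E_\nu$. It is Cartesian, and its rows are
trivial affine bundles of rank $\dim E_\nu=\dim D_\ga(\nu)-\dim S_e(\nu)$.
\end{proof}

\begin{rem}
The construction of $\phi$ and $\Phi$ uses the choice of $E$. Theorem~\ref{main} is
an existence statement, and we do not claim that these maps coincide with the ones
constructed in \cite{BH}. As in \cite{BH}, the point $\phi(g\La_0)$ is $G$-conjugate
to $g^{-1}\cdot\ga\bmod t$. This is immediate from \eqref{eq:gv}.
\end{rem}

\begin{exa}
Let $\fl$ be a Cartan subalgebra and $\ga=t^ns$, with $s\in\fl$ regular and
$n\geqslant1$. Then $e=f=0$ and $[\fr(\cO),\ga]=t^n\fr(\cO)$, so we may take
$E=t\fr\oplus\dots\oplus t^{n-1}\fr$. We obtain
\[
D_\ga(\nu)\cong\fn_\nu\oplus t\fn_\nu\oplus\dots\oplus t^{n-1}\fn_\nu,
\]
and $\phi_\nu$ takes the constant term. For $n=1$ and generic $\nu$, the $g_v^{-1}$
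are the unipotent elements constructed in \cite[\S\S3--4]{Lus}, and we recover
Lusztig's description of the fundamental domain.
\end{exa}

\begin{thebibliography}{CGP}

\bibitem[BV]{BV} R.~Bezrukavnikov and Y.~Varshavsky,
\emph{Semi-infinite orbits in affine flag varieties and homology of affine Springer
fibers}, arXiv:2104.13213.

\bibitem[BH]{BH} P.~Boixeda Alvarez and D.~K.~Hoang,
\emph{Affine Springer fibers and Slodowy varieties}, arXiv:2611.15962.

\bibitem[CGP]{CGP} B.~Conrad, O.~Gabber and G.~Prasad,
\emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem[DS]{DS} V.~Drinfeld and V.~Sokolov,
\emph{Lie algebras and equations of Korteweg--de Vries type},
J. Soviet Math. \textbf{30} (1985), 1975--2036.

\bibitem[Fr]{Fr} E.~Frenkel,
\emph{Opers on the projective line, flag manifolds and Bethe Ansatz},
arXiv:math/0308269.

\bibitem[GG]{GG} W.~L.~Gan and V.~Ginzburg,
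\emph{Quantization of Slodowy slices},
Int. Math. Res. Not. (2002), no.~5, 243--255.

\bibitem[KL]{KL} D.~Kazhdan and G.~Lusztig,
\emph{Fixed point varieties on affine flag manifolds},
Israel J. Math. \textbf{62} (1988), 129--168.

\bibitem[Ko]{Ko} B.~Kostant,
\emph{On Whittaker vectors and representation theory},
Invent. Math. \textbf{48} (1978), 101--184.

\bibitem[Lus]{Lus} G.~Lusztig,
\emph{Remarks on affine Springer fibres}, arXiv:1902.01006.

\bibitem[Zhu]{Zhu} X.~Zhu,
\emph{An introduction to affine Grassmannians and the geometric Satake equivalence},
in Geometry of moduli spaces and representation theory,
IAS/Park City Math. Ser. \textbf{24}, Amer. Math. Soc., 2017, 59--154.

\end{thebibliography}
\end{document}
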